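\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Tropical Resultants for Systems with Several Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jensen and Yu proved that a list of tropical polynomials with supports $\cA$ has a common zero exactly when it comes from a solvable algebraic system. They described the set of such lists by weighted cones and computed its dimension in polynomial time. We determine how far this extends to the variety $\cR_r(\cA)$ of systems with at least $r$ solutions. For $r=2$ and arbitrary supports we give a purely tropical membership criterion, which contains theirs as a special case, and an explicit list of weighted cones. The dimension of the principal part of $\cR_2(\cA)$ can be computed in polynomial time, while the dimension problem for the whole variety is NP-complete. For each $r\geq3$ we show that every tropical variety defined over $\QQ$ is a linear image of the tropicalization of some $\cR_r(\cA)$.
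\end{abstract}

\maketitle

\section{Introduction}

We ask how many solutions a sparse polynomial system can have when only the valuations of its coefficients are prescribed. Let $\cA=(A_1,\dots,A_k)$ be a tuple of point configurations in $\ZZ^n$, with $m$ points in total. The \emph{$r$-th resultant variety} $\cR_r(\cA)\subseteq(\CC^*)^m$ is the closure of the set of systems $f_1=\dots=f_k=0$ with these supports that have at least $r$ distinct solutions in $T=(\CC^*)^n$. Thus $\cR_1(\cA)$ is the sparse resultant variety of \cite{Stu}. When it is a hypersurface whose general member has one solution, $\cR_2(\cA)$ is the locus where it meets itself.

Jensen and Yu proved that the tropicalization of $\cR_1(\cA)$ is the set of tropical systems with a common zero \cite[Theorem~2.4]{JY}. They wrote it as a union of explicit cones weighted by lattice indices \cite[Theorem~2.9]{JY} and computed its dimension in polynomial time \cite[Theorem~2.29]{JY}. The literal analogue for two solutions fails in both directions. Two solutions may have the same valuation. Conversely, the tropical lines $0\oplus X_1\oplus X_2$ and $1\oplus X_1\oplus X_2$ share a ray, but no two lifts of them share two points.

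The missing information is the valuation of $1-(x'/x)^d$ for the two solutions $x,x'$ and all $d\in\ZZ^n$. It is described by a flag of lattices. With this notion of a tropical pair of points, Theorem~\ref{thm:main} characterizes the tropicalization of $\cR_2(\cA)$ for all $n$, $k$ and $\cA$. Theorem~\ref{thm:cones} gives a finite list of cones and their multiplicities. On each irreducible component the multiplicities are obtained up to one common factor, the degree of a projection, which is already present for $r=1$. We determine this factor under a mild hypothesis in Corollary~\ref{cor:two}, but not in general. As an application, Corollary~\ref{cor:double} counts the double points of a generic sparse map $T\to\CC^{2n}$.

The dimension theorem splits in two. The systems with two solutions in general position form the \emph{principal part} of $\cR_2(\cA)$. Its codimension is twice the corank of an explicit matroid and can be computed in polynomial time (Theorem~\ref{thm:matroid}). For the whole of $\cR_2(\cA)$ the dimension problem is NP-complete (Theorem~\ref{thm:np}).

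For $r\geq3$ we show in Theorem~\ref{thm:universal} that the varieties $\cR_r(\cA)$ are universal, even for binomials and trinomials. A description of their tropicalizations for all supports would therefore describe all tropical varieties defined over $\QQ$. In this sense $r\leq2$ is the full range in which the theorem of Jensen and Yu has a combinatorial analogue.

The closest earlier results concern one variable. The singular loci of univariate sparse resultants are studied in \cite{Sta,ESV}. Dickenstein, Herrero and Tabera \cite{DHT} tropicalized the variety of univariate polynomials with two double roots and found cones with arithmetic ``hidden ties''. We follow their idea of fixing the ratio of the two roots and tropicalizing the remaining linear space. Cueto and Lin \cite{CL} tropicalized secant varieties of monomial curves. In several variables, the tropical approach has been extended to systems with linearly dependent coefficients \cite{EMM}, where one still considers a single solution at a time. Several of our ingredients appear elsewhere. Sublattices classify the tropical ideals of degree two with trivial valuation \cite{AR}, and chains of layers index strata in wonderful models of toric arrangements \cite{DG}. For linear polynomials our problem is one about Kapranov rank \cite{DSS}.

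\section{The second resultant}

Throughout, $n\geq1$ and each $A_i$ is a multiset of $m_i\geq2$ labeled elements of $\ZZ^n$. We write $c_e$ for the coefficient of $f_i$ at $e\in A_i$. A tropical system is a vector $F=(F_1,\dots,F_k)\in\RR^m$ with coordinates $F_e$. A point $X\in\RR^n$ is a \emph{zero} of $F_i$ if $\min_{e\in A_i}(F_e+e\cdot X)$ is attained at least twice.

Let $K$ be the field of Hahn series in $t$ with complex coefficients and real exponents. It is complete and algebraically closed. Let $\mm$ be the set of elements of positive valuation. For a constructible subset $Z$ of a complex torus, the tropicalization of its closure is
\begin{equation}\label{eq:fund}
\cT(\overline Z)=\val(Z(K)).
\end{equation}
Indeed, the $K$-points of an irreducible variety that lie over a given point of its tropicalization are Zariski dense \cite[Theorem~3.2.3]{MS}.

\subsection{Tropical pairs of points}

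\begin{defn}
Let $U\in\RR^n$. Let $\Lambda\subseteq U^\perp\cap\ZZ^n$ be a lattice such that the torsion subgroup of $\ZZ^n/\Lambda$ is cyclic. Choose a basis $\lambda_1,\dots,\lambda_p$ of $\Lambda$ and $h_1,\dots,h_p\in(0,\infty]$. Define $\nu:\ZZ^n\to\RR\cup\{\infty\}$ by
$$
\nu(d)=\begin{cases}\min\{h_j: d_j\neq0\}&\text{if }d=\sum_j d_j\lambda_j\in\Lambda,\\ \min(0,d\cdot U)&\text{if }d\notin\Lambda,\end{cases}
$$
so that $\nu(0)=\infty$. A function of this form that is not identically $\infty$ is a \emph{gap function}. A \emph{tropical pair} $(X,\nu)$ consists of a point $X\in\RR^n$ and a gap function.
\end{defn}

The two points of the pair are $X$ and $X+U$, and they may coincide. Given $F$ and $(X,\nu)$, we put
$$
G_e=F_e+e\cdot X\quad\text{and}\quad \ell_b(e)=G_e+\nu(e-b)\qquad\text{for }b,e\in A_i.
$$

\begin{defn}
The tropical polynomial $F_i$ \emph{vanishes on} $(X,\nu)$ if $X$ is a zero of $F_i$ and, for every $b\in A_i$, the minimum of $\ell_b$ on $A_i$ is infinite or attained at least twice. The \emph{second tropical resultant} $\cT\cR_2(\cA)$ is the set of $F\in\RR^m$ such that $F_1,\dots,F_k$ vanish on a common tropical pair.
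\end{defn}

\begin{thm}\label{thm:main}
For every $\cA$, the tropicalization of $\cR_2(\cA)$ equals $\cT\cR_2(\cA)$.
\end{thm}

To recover \cite[Theorem~2.4]{JY}, place $\cA$ in $\ZZ^n\times\{0\}\subset\ZZ^{n+1}$. A solvable system then has infinitely many solutions, so $\cR_2$ becomes $\cR_1$. On the tropical side, there is a gap function that is infinite on $\ZZ^n\times\{0\}$, and it makes the conditions on the $\ell_b$ vacuous.

The proof rests on two lifting lemmas, one for the pair and one for the polynomials.

\begin{lem}\label{lem:gap}
The gap functions are exactly the functions $\nu_u(d)=\val(1-u^d)$ with $u\in(K^*)^n\setminus\{1\}$.
\end{lem}

\begin{proof}
The exponential is an isomorphism from $\mm$ to $1+\mm$, and $\val(1-\exp y)=\val y$. So every $u$ can be written uniquely as
\begin{equation}\label{eq:u}
u=t^U\zeta\exp(\eta),\qquad U\in\RR^n,\ \zeta\in T,\ \eta\in\mm^n.
\end{equation}
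Let $\Lambda=\{d: d\cdot U=0,\ \zeta^d=1\}$. The group $\ZZ^n/\Lambda$ embeds in $\RR\times\CC^*$, so its torsion is cyclic. We have $\nu_u(d)=\min(0,d\cdot U)$ for $d\notin\Lambda$, and $\nu_u(d)=\val(d\cdot\eta)$ for $d\in\Lambda$. The sets $\{d\in\Lambda:\val(d\cdot\eta)\geq h\}$, for $h\in(0,\infty]$, form a chain of saturated subgroups of $\Lambda$. Choose a basis of $\Lambda$ adapted to this chain and put $h_j=\val(\lambda_j\cdot\eta)$. This gives $\nu_u$ the required form.

Conversely, let $U$, $\lambda_j$ and $h_j$ be given. A finitely generated abelian group with cyclic torsion embeds in $\CC^*$, so there is $\zeta\in T$ with $\{d:\zeta^d=1\}=\Lambda$. Take $\gamma_1,\dots,\gamma_p\in\CC$ linearly independent over $\QQ$. As $\mm$ is a $\QQ$-vector space, there is $\eta\in\mm^n$ with $\lambda_j\cdot\eta=\gamma_jt^{h_j}$, where $t^\infty=0$. The point \eqref{eq:u} then has $\nu_u=\nu$. Finally, $\nu_u$ is identically $\infty$ if and only if $u=1$.
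\end{proof}

\begin{lem}\label{lem:linear}
Let $x,u\in(K^*)^n$ with $u\neq1$. There is a polynomial $f_i$ over $K$ with coefficient valuations $F_i$ and $f_i(x)=f_i(ux)=0$ if and only if $F_i$ vanishes on $(\val x,\nu_u)$.
\end{lem}

\begin{proof}
In the coordinates $w_e=c_ex^e$ the equations are $\sum w_e=\sum u^ew_e=0$, and we need a solution with $\val w_e=G_e$. The linear forms of minimal support in a linear ideal are a tropical basis \cite[Lemma~2.2]{DHT}. The forms $\sum w_e$ and
\begin{equation}\label{eq:circuit}
\sum_{e\in A_i}(1-u^{e-b})\,w_e,\qquad b\in A_i,
\end{equation}
lie in our ideal, and they tropicalize to the conditions in the definition of vanishing. It remains to see that they include all forms of minimal support, up to scaling. If $u^e$ is constant on $A_i$, then $\sum w_e$ is the only such form. Otherwise the space of forms has dimension two. A form of minimal support then has a zero coefficient, say at $b$, and is proportional to \eqref{eq:circuit}.
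\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:fund}, $F$ lies in the tropicalization if and only if it is the valuation of a system over $K$ with two solutions $x$ and $ux$, where $u\neq1$. In that case every $F_i$ vanishes on $(\val x,\nu_u)$. Conversely, suppose every $F_i$ vanishes on $(X,\nu)$. Take $x=t^X$, take $u$ from Lemma~\ref{lem:gap}, and lift each $F_i$ separately by Lemma~\ref{lem:linear}.
\end{proof}

\begin{ex}
(a) The system of \cite[Example~2.10]{JY} is
$$\min(0,X_1,X_2),\quad\min(0,1+X_1,5+2X_1+X_2),\quad\min(0,1+X_2,5+X_1+2X_2).$$
It vanishes on the pair given by $X=U=(-1,-1)$, $\lambda_1=(1,-1)$ and $h_1=1$. Hence its zeros $(-1,-1)$ and $(-2,-2)$ can be lifted simultaneously.

(b) For $A_1=A_2=\{0,1,2\}$, the variety $\cR_2(\cA)$ consists of pairs of proportional quadrics. Let $F_1=(0,\alpha,0)$ and $F_2=(0,\beta,0)$ with $\alpha,\beta>0$. Vanishing of $F_1$ forces $X=U=0$, $\Lambda=2\ZZ$ and $h_1=\alpha$. So $F\in\cT\cR_2(\cA)$ if and only if $\alpha=\beta$. All these $F$ induce the same mixed subdivision. Unlike the first tropical resultant, $\cT\cR_2(\cA)$ is therefore not a union of secondary cones.
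\end{ex}

\subsection{Cones and multiplicities}

Let $D$ be the set of differences $a-b$ with $a,b$ in the same $A_i$. A \emph{layer} is a connected component of a subgroup $\{u\in T:u^d=1\text{ for all }d\in D'\}$ with $D'\subseteq D$. In particular $T$ is a layer. For a layer $Y$ put
$$
M(Y)=\{d\in\ZZ^n:u^d\text{ is constant on }Y\},\qquad D(Y)=\{d\in D:u^d=1\text{ on }Y\}.
$$
The lattice $M(Y)$ is saturated of rank $n-\dim Y$, and $D(Y)$ spans it over $\QQ$. Let $Y^\circ$ be the set of $u\in Y\setminus\{1\}$ with $u^d\neq1$ for all $d\in D\setminus D(Y)$. The sets $Y^\circ$ with $Y\neq\{1\}$ partition $T\setminus\{1\}$.

We call $A_i$ \emph{flat at} $u$ if $u^e$ is the same for all $e\in A_i$. This condition is constant on $Y^\circ$. Let $k_Y$ be the number of configurations that are not flat there. The incidence variety
$$
W_Y=\{(c,x,u)\in(\CC^*)^m\times T\times Y^\circ: f_i(x)=f_i(ux)=0\text{ for all }i\}
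$$
is open in a vector bundle over $T\times Y^\circ$. So it is empty or irreducible of dimension
$$d_Y=m+n+\dim Y-k-k_Y.$$
Let $\cR_Y$ be the closure of its image in $(\CC^*)^m$. Then $\cR_2(\cA)=\bigcup_Y\cR_Y$, so every irreducible component of $\cR_2(\cA)$ is one of the $\cR_Y$. We call $\cR_T$ the \emph{principal part}.

\begin{defn}
A \emph{type} $\tau$ over a layer $Y\neq\{1\}$ consists of
\begin{enumerate}
\item a chain of layers $Y_0\subset\dots\subset Y_p=Y$ with $p\geq0$ and $\dim Y_j=\dim Y_0+j$;
\item an open chamber of the arrangement of the hyperplanes $d^\perp$, $d\in D\setminus M(Y_0)$, in the space $M(Y_0)^\perp\subseteq\RR^n$;
\item a \emph{marking} of each $A_i$. This is a pair of elements if $A_i$ is flat on $Y^\circ$. Otherwise it is either a triple or a set of two disjoint pairs.
\end{enumerate}
\end{defn}

We name the elements of each possible marking once and for all. A pair is written $\{a,b\}$, two pairs are written $\{a,b\},\{a',b'\}$, and a triple is written $\{a,a',b\}$ with $b'=b$. The elements $a$ and $a'$ are the \emph{pivots}. For $U$ in the chamber and $0<h_1<\dots<h_p$, define $\nu$ on $D$ by
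\begin{equation}\label{eq:nu}
\nu(d)=\begin{cases}\min(0,d\cdot U)&\text{if }d\notin D(Y_0),\\ h_j&\text{if }d\in D(Y_{j-1})\setminus D(Y_j),\\ \infty&\text{if }d\in D(Y).\end{cases}
\end{equation}
Each finite value is an integer linear form in $(U,h)$. Let $\sigma_\tau$ be the set of $(F,X,U,h)$, with $U$ and $h$ as above, such that
\begin{itemize}
\item on each flat $A_i$, the minimum of $G$ is attained exactly at $a$ and $b$;
\item on every other $A_i$, the minima of $\ell_{a'}$ and $\ell_a$ are finite and are attained exactly at $\{a,b\}$ and $\{a',b'\}$ respectively.
\end{itemize}
This is a relatively open polyhedral cone. From now on we discard the types for which it is empty. Its $k+k_Y$ equations express the $G_e$ at the pivots as integer linear forms in the other coordinates, so $\dim\sigma_\tau=d_Y$. Let $N_\tau$ be the lattice of integer points in its span.

We use the same letter for a monomial map in $(c,x,u)$ and for the corresponding linear map in $(F,X,U)$. The \emph{rank} of a real vector is the dimension of the $\QQ$-span of its coordinates. In a rational fan of pure dimension $d$, the vectors of rank $d$ are dense and lie in the relative interiors of maximal cones.

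\begin{thm}\label{thm:cones}
Let $\pi(F,X,U,h)=F$. Then
$$\cT\cR_2(\cA)=\bigcup_\tau\pi(\overline{\sigma_\tau}),$$
where $\tau$ runs over all types. More generally, let $\varphi$ be a monomial map in $(c,x,u)$, and let $Z$ be the closure of $\varphi(W_Y)$. Then $\cT(Z)$ is the union of the cones $\varphi(\overline{\sigma_\tau})$ for the types over $Y$. If $W_Y\to Z$ is generically finite of degree $\delta$, and $\omega\in\cT(Z)$ has rank $d_Y$, then
\begin{equation}\label{eq:mult}
\delta\cdot\mult_\omega\cT(Z)=\sum_{\tau\text{ over }Y:\ \omega\in\varphi(\sigma_\tau)}[\,\varphi(N_\tau)^{\mathrm{sat}}:\varphi(N_\tau)\,],
\end{equation}
where $\mathrm{sat}$ denotes saturation in the integer lattice.
\end{thm}

If $W_Y\to\cR_Y$ is generically finite, take $\varphi=\pi$. If its general fibers have dimension $e>0$, append to $\pi$ a choice of $e$ coordinates of $(x,u)$ that are algebraically independent over the function field of $\cR_Y$. Then $Z=\cR_Y\times(\CC^*)^e$. In both cases \eqref{eq:mult} gives all multiplicities of $\cT(\cR_Y)$ up to the common factor $\delta$. The same factor occurs for one solution. For $A_1=A_2=\{0,2\}$ the lattice index in \cite[Theorem~2.9]{JY} is $2$, which is the number of solutions of a general solvable system.

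For the proof we attach birational coordinates on $W_Y$ to each type $\tau$. For $d\in M(Y_0)$ let $\chi(d)$ be the value of $u^d$ on $Y_0$. Choose $\mu_j\in M(Y_{j-1})$ generating $M(Y_{j-1})/M(Y_j)$, and choose vectors $\rho_l$ giving a basis of $\ZZ^n/M(Y_0)$. Let $y^\tau$ be the list of the $d_Y$ functions
$$
x_1,\dots,x_n,\qquad u^{\rho_l},\qquad 1-u^{\mu_j}/\chi(\mu_j),\qquad w_e=c_ex^e\ \ (e\text{ not a pivot}).
$$
The matching linear forms $X_1,\dots,X_n$, $\rho_l\cdot U$, $h_j$ and $G_e$ are the \emph{free coordinates} on $\sigma_\tau$. They identify $N_\tau$ with $\ZZ^{d_Y}$.

The functions $y^\tau$ determine $x$ and $u$. For flat $A_i$, the equation $\sum w_e=0$ determines $w_a$. For the other $A_i$ we have $a-a'\notin D(Y)$, since $\ell_{a'}(a)$ is finite. The conditions $f_i(x)=f_i(ux)=0$ are then equivalent to
\begin{equation}\label{eq:pivot}
\sum_e(1-u^{e-a'})\,w_e=0,\qquad\sum_e(1-u^{e-a})\,w_e=0.
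\end{equation}
The first equation does not involve $w_{a'}$ and determines $w_a$, and the second likewise determines $w_{a'}$. So $y^\tau$ is birational as soon as $W_Y\neq\emptyset$, which the next lemma shows.

\begin{lem}\label{lem:charts}
\begin{enumerate}
\item Let $\tau$ be a type over $Y$, and let $q=(F,X,U,h)\in\sigma_\tau$ have rank $d_Y$. There is $P\in W_Y(K)$ with $\val P=(F,X,U)$ such that $\val y^\tau(P)$ is the vector of free coordinates of $q$.
\item Let $P\in W_Y(K)$, and suppose that $\val P=(F,X,U)$ has rank $d_Y$. There is exactly one pair $(\tau,q)$, with $q\in\sigma_\tau$ of rank $d_Y$, such that $\val y^\tau(P)$ is the vector of free coordinates of $q$. It has the form $q=(F,X,U,h)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Set each function in $y^\tau$ equal to $t$ raised to the matching free coordinate. Then $\val x=X$ and $\val u=U$. Write $d\in M(Y_0)$ as $\sum d_j\mu_j$ modulo $M(Y)$. We get
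\begin{equation}\label{eq:ud}
u^d=\chi(d)\prod_j(1-t^{h_j})^{d_j}.
\end{equation}
It follows that $\nu_u$ agrees with \eqref{eq:nu} on $D$. Also $u\neq1$, because $u$ is nonconstant if $\dim Y>0$. So $u\in Y^\circ(K)$. By the definition of $\sigma_\tau$, the expression for each pivot coordinate has a unique term of least valuation, and that valuation is the prescribed $G_a$ or $G_{a'}$. Thus all $w_e$ are nonzero and $\val c=F$.

(2) Write $u$ as in \eqref{eq:u}, and let $\nu=\nu_u$ and $M_0=U^\perp\cap\ZZ^n$. Let $h_1<\dots<h_p$ be the positive finite values of $\nu$, and put $h_0=0$ and $\Lambda_j=\{d:\nu(d)>h_j\}$. The $\Lambda_j$ form a strictly decreasing chain of saturated subgroups of $\Lambda_0\subseteq M_0$, and $\Lambda_p\supseteq D(Y)$. Suppose that $p'$ of the values $h_1,\dots,h_p$ are taken on $D$. Let $\Gamma\subset\RR$ be the $\QQ$-span of these values and the coordinates of $U$. Then
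\begin{equation}\label{eq:count}
p'\leq p\leq\rank\Lambda_0-\rank\Lambda_p\leq\rank M_0-\rank M(Y),
\end{equation}
and hence $\dim_\QQ\Gamma\leq n-\rank M_0+p'\leq\dim Y$.

Call $e,e'\in A_i$ equivalent if $G_e-G_{e'}\in\Gamma$. By Lemma~\ref{lem:linear}, $F_i$ vanishes on $(X,\nu)$. So a flat $A_i$ has at most $m_i-1$ classes. If $A_i$ is not flat, each $\ell_b$ has a finite minimum, attained at two or more equivalent elements different from $b$. Take one such pair $\{e,e'\}$. Then $\ell_e$ supplies a second pair, not containing $e$. So there are at most $m_i-2$ classes.

The rank of $(F,X,U)$ is therefore at most $n+\dim Y+m-k-k_Y=d_Y$. By hypothesis, all of the inequalities above are equalities.

Let $M_j$ be the saturation of $\Lambda_j$ in $\ZZ^n$. By equality in \eqref{eq:count}, this agrees with the earlier $M_0$, the rank drops by one at each step, and $M_p=M(Y)$. Moreover $D\cap\Lambda_j$ spans $M_j$ over $\QQ$, because $p'=p$. Hence
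$$Y_j=\{v\in T:v^d=\zeta^d\text{ for all }d\in M_j\}$$
is a layer. It has $D(Y_j)=D\cap M_j\cap\Lambda_0=D\cap\Lambda_j$, and $Y_p=Y$. The vector $U$ lies in an open chamber by the definition of $M_0$, and $\nu$ is given on $D$ by \eqref{eq:nu}.

Since the class counts are exact, the classes with more than one element form a marking of $A_i$. On a flat $A_i$, the minimum of $G$ can only be attained at the marked pair. On the other $A_i$, the minimizers of $\ell_{a'}$ are at least two equivalent elements different from $a'$, so they are $a$ and $b$. Similarly the minimizers of $\ell_a$ are $a'$ and $b'$. We have found a type $\tau$ with $q=(F,X,U,h)\in\sigma_\tau$. Finally $\val(1-u^{\mu_j}/\chi(\mu_j))=\val(\mu_j\cdot\eta)=h_j$, because a multiple of $\mu_j$ lies in $\Lambda_{j-1}\setminus\Lambda_j$. This proves existence.

For uniqueness, let $(\tau,q)$ be any such pair. The entries of $\val y^\tau(P)$ are independent over $\QQ$, so a nonzero polynomial in $y^\tau$ has a unique term of least valuation at $P$. Hence every nonzero rational function on $W_Y$ has the same valuation at $P$ as at the point constructed in (1). These valuations determine $(\tau,q)$, as follows. They give $(F,X,U)$, hence $M(Y_0)=U^\perp\cap\ZZ^n$ and the chamber. By \eqref{eq:ud}, $\chi(d)$ is the unique constant with $\val(u^d-\chi(d))>0$. The finite values of this valuation are the $h_j$, and it exceeds $h_j$ exactly on $M(Y_j)$. The markings are the nontrivial classes of the $G_e$ modulo the $\QQ$-span of the coordinates of $(U,h)$.
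\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
If $W_Y=\emptyset$, there are no types over $Y$ by Lemma~\ref{lem:charts}(1). Otherwise $\cT(\overline{W_Y})$ is a rational fan of pure dimension $d_Y$. By Lemma~\ref{lem:charts} and the density of vectors of rank $d_Y$, it is the union of the images of the $\overline{\sigma_\tau}$ in $(F,X,U)$-space. The set-theoretic claims follow from \eqref{eq:fund} and Theorem~\ref{thm:main}.

For the multiplicities we use \cite[Theorem~1.1]{ST}. Suppose a monomial map $\psi$ induces a dominant, generically finite map $V\to V'$ of degree $\delta$ between $d$-dimensional subvarieties of tori. At a point $\omega\in\cT(V')$ of rank $d$, that theorem gives
\begin{equation}\label{eq:st}
\delta\cdot\mult_\omega\cT(V')=\sum_{v\in\cT(V),\ \psi(v)=\omega}\mult_v\cT(V)\cdot[N_\omega:\psi(N_v)].
\end{equation}
Here $N_v$ is the lattice of integer points in the smallest rational subspace containing $v$.

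Embed a dense open subset of $W_Y$ in a torus by $(c,x,u)$ together with the lists $y^\tau$ for all types over $Y$. Let $V$ be the closure of the image. By \eqref{eq:fund} and Lemma~\ref{lem:charts}, the points $v\in\cT(V)$ over $\omega$ correspond bijectively to the pairs $(\tau,q)$ with $q\in\sigma_\tau$ and $\varphi(q)=\omega$. Since $\omega$ has rank $d_Y$, each type contributes at most one $q$.

Let $v$ correspond to $(\tau,q)$. Apply \eqref{eq:st} to the birational coordinate projection $y^\tau:V\to(\CC^*)^{d_Y}$. It shows that $v$ has multiplicity one and that $y^\tau$ maps $N_v$ isomorphically onto $\ZZ^{d_Y}$. The integer linear relations that express $(F,X,U)$ in the free coordinates hold at $v$, and hence on $N_v$. So $\varphi(N_v)=\varphi(N_\tau)$. Applying \eqref{eq:st} to $\varphi$ now gives \eqref{eq:mult}.
\end{proof}

For $I\subseteq\{1,\dots,k\}$, let $H_I$ be the lattice generated by the differences within the $A_i$, $i\in I$, and let $L_I$ be its linear span. We abbreviate $H_{\{i\}}$ and $L_{\{i\}}$ to $H_i$ and $L_i$.

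\begin{cor}\label{cor:two}
Suppose that $k>n$, and that each $A_i$ has $H_i=\ZZ^n$ and contains at least $n+3$ distinct points. Then $\cR_2(\cA)=\cR_T$ is irreducible of codimension $2(k-n)$. Its multiplicities are given by \eqref{eq:mult} with $\varphi=\pi$ and $\delta=2$.
\end{cor}

\begin{proof}
No $A_i$ is flat at any $u\neq1$. So the union of the $W_Y$ is open in one vector bundle over $T\times(T\setminus\{1\})$, and $W_T$ is dense in it. It is nonempty because each $A_i$ has three distinct points.

The distinct monomials of $A_i$ embed $T$ in a projective space as a nondegenerate variety of codimension at least two. By the trisecant lemma \cite[Proposition~2.6]{CC}, a general secant line meets this variety in only two points. So for general $x$ and $u$, any third solution imposes a new linear condition on each $f_i$. These are $k>n$ conditions, and the third solution has only $n$ parameters. Hence a general member of $\cR_T$ has exactly two solutions, which can be ordered in two ways.
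\end{proof}

\begin{ex}
Let $A_1=A_2=\{0,1,2,3\}$. Take the chain $\{-1\}\subset\CC^*$ and mark the triple $\{0,1,2\}$ in both configurations. Then $\nu(\pm2)=h_1$ and $\nu(\pm1)=\nu(\pm3)=0$. The cone is given by $G_0=G_2$ and $G_0+h_1=G_1<G_3$ in each configuration. The lattice $\pi(N_\tau)$ is generated by the unit vectors of the two cubic terms and by
$$(1,1,1,0,0,0,0,0),\ (0,0,0,0,1,1,1,0),\ (0,1,2,3,0,1,2,3),\ (0,1,0,0,0,1,0,0).$$
It has index $2$ in its saturation, so this cone contributes $1$ to the multiplicity.
\end{ex}

\subsection{Double points of sparse maps}

Specializing coefficients turns \eqref{eq:mult} into an analogue of the mixed cell formula for the mixed volume. Let $B_1,\dots,B_{2n}$ be finite generating sets of the group $\ZZ^n$, and put $A_i=B_i\sqcup\{0\}$. Let $\varphi$ be the projection onto the $m-2n$ coefficients indexed by the $B_i$.

\begin{cor}\label{cor:double}
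Let $g:T\to\CC^{2n}$ be given by generic Laurent polynomials with supports $B_i$, and let $\omega\in\RR^{m-2n}$ have coordinates independent over $\QQ$. The number of ordered pairs $x\neq x'$ with $g(x)=g(x')\in(\CC^*)^{2n}$ is the sum of $|\det(\varphi|_{N_\tau})|$ over the types $\tau$ over $T$ with $\omega\in\varphi(\sigma_\tau)$.
\end{cor}

\begin{proof}
These pairs form a general fiber of $\varphi$ on $\bigcup_YW_Y$. As in Corollary~\ref{cor:two}, $W_T$ is dense in this union, and $d_T=m-2n$. If $\varphi$ is dominant on $W_T$, apply \eqref{eq:mult} with $Z=(\CC^*)^{m-2n}$. If it is not, both numbers are zero.
\end{proof}

\subsection{Codimension of the second resultant}

We begin with the principal part. We assume that each $A_i$ contains at least three distinct points. Then $W_T\neq\emptyset$, and for configurations without repeated points the assumption is also necessary for this.

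\begin{defn}
A nonempty set $I\subseteq\{1,\dots,k\}$ is \emph{critical} if $\dim L_I=|I|$ and $\dim L_{I'}>|I'|$ for all nonempty $I'\subsetneq I$. It is \emph{linear} if the $A_i$, $i\in I$, can be translated into a common affinely independent set. A set $J$ is \emph{free} if
\begin{itemize}
\item[(a)] $\dim L_I\geq|I|$ for all $I\subseteq J$, and
\item[(b)] no subset of $J$ is both critical and linear.
\end{itemize}
\end{defn}

Condition (a) says that a generic system $(f_i)_{i\in J}$ is solvable \cite[Theorem~1.1]{Stu}. It defines the matroid whose corank is the codimension of $\cR_1(\cA)$ in \cite{JY}.

\begin{thm}\label{thm:matroid}
The free sets are the independent sets of a matroid. If its rank is $\rho$, then $\codim\cR_T=2(k-\rho)$. This number can be computed in deterministic polynomial time.
\end{thm}

We need the classification of Esterov and Gusev \cite{EG}, in the following form. If $s$ lattice polytopes in $\RR^s$ have normalized mixed volume one, then for some $j\geq1$ there are $j$ of them that are translates of faces of one unimodular $j$-simplex. For a critical set $I$, necessarily $j=|I|$. So a critical set of mixed volume one with respect to $H_I$ is linear. The dimension count at the end of the next proof follows Esterov's approach to double transitivity of monodromy \cite{Est}.

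\begin{lem}\label{lem:free}
A set $J$ is free if and only if a generic system $(f_i)_{i\in J}$ has two solutions $x$ and $ux$ such that no $A_i$, $i\in J$, is flat at $u$.
\end{lem}

\begin{proof}
If (a) fails, there are no solutions. Suppose $I\subseteq J$ is critical and linear, and let $\Delta$ be the affinely independent union of the translates. The translates form a connected hypergraph on $\Delta$. Otherwise $L_I$ would be the direct sum of the spaces of the components, and its dimension would exceed $|I|$. Hence $|\Delta|=|I|+1$, and the translations can be taken integral. Up to monomial factors, the $f_i$, $i\in I$, are $|I|$ linear forms in the monomials of $\Delta$. They are independent by Hall's theorem, so they determine these monomials up to a common factor. Every $A_i$, $i\in I$, is then flat at the ratio of any two solutions.

Now let $J$ be free, and discard the other configurations. Adding $n-|J|$ copies of $\{0,1,2\}^n$ preserves freeness, so we may assume $|J|=n$. Call $I$ \emph{tight} if $\dim L_I=|I|$. By (a) and submodularity, unions and intersections of tight sets are tight. The critical sets $I_1,\dots,I_s$ are the minimal nonempty tight sets. So they are disjoint, and the sum $L$ of the $L_{I_j}$ is direct.

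The polynomials indexed by $I_j$ form a generic square system on the torus $\operatorname{Hom}(H_{I_j},\CC^*)$. Its mixed volume is positive by (a), and is not one by (b). By Bernstein's theorem \cite{Ber} it has at least two solutions. Any choice of one solution for each $j$ extends to a solution of the whole system. Indeed, the points of $T$ inducing this choice contain a coset of the subtorus annihilated by $L$. On that coset the remaining polynomials are generic, and their supports satisfy (a) modulo $L$. We thus obtain solutions $x$ and $ux$ with $u$ nontrivial on every $H_{I_j}$.

Let $I$ index the configurations that are flat at $u$. The triples $(c,x,u)$ with this flat set form a variety of dimension at most
$$m+n+(n-\dim L_I)-(2n-|I|)=m+|I|-\dim L_I.$$
Since the system is generic, $I$ is tight. If $I$ were nonempty, it would contain some $I_j$, and $u$ would be trivial on $H_{I_j}$. Hence $I=\emptyset$.
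\end{proof}

\begin{lem}\label{lem:test}
One can decide in polynomial time whether a critical set $I$ is linear.
\end{lem}

\begin{proof}
Consider the following linear equations in vectors $s_i\in\QQ^n$ and a linear map $\Phi:\QQ^n\to\Sym^2\QQ^n$, with products taken in the symmetric algebra:
\begin{equation}\label{eq:quad}
a^2-b^2+2s_i(a-b)=\Phi(a-b)\qquad(i\in I,\ a,b\in A_i).
\end{equation}
The left side equals $(a+s_i)^2-(b+s_i)^2$. If $\bigcup(A_i+s_i)$ is affinely independent, then squaring agrees on it with an affine map. The linear part of that map completes the $s_i$ to a solution.

We claim that \eqref{eq:quad} determines the $s_i$ up to a common translation. Consider a solution of the homogeneous equations, so that $\Phi(d)=2s_id$ for $d\in L_i$. Extend scalars to $\CC$ and take a generic $v\in\CC^n$. Lov\'asz's theorem on Dilworth truncation \cite{Lov} (see also \cite[Section~2.2]{ADT}) states that
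$$\dim\sum_{i\in I}(L_i\cap v^\perp)=\min\sum_j(\dim L_{P_j}-1),$$
where the minimum is over all partitions $\{P_j\}$ of $I$. As $I$ is critical, the trivial partition gives $|I|-1$ and all others give at least $|I|$. So the spaces $L_i\cap v^\perp$ span $L_I\cap v^\perp$. The linear form $d\mapsto\Phi(d)(v)$ equals $2(s_i\cdot v)(d\cdot v)$ on $L_i$. It therefore vanishes on $L_I\cap v^\perp$, and on $L_I$ it is a multiple of $d\cdot v$. Thus $s_i\cdot v$ is independent of $i$. Since $v$ is generic, the claim follows.

So we solve \eqref{eq:quad}. The set $I$ is linear if and only if there is a solution and, for the solution found, $\bigcup(A_i+s_i)$ is affinely independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Let $W$ be the variety of triples $(c,x,x')$ such that $x$ and $x'$ are solutions and no $A_i$ is flat at $x'/x$. It is smooth and irreducible of dimension $m+2n-2k$, and $W_T$ is dense in it. The gradients of $f_1,\dots,f_k$ at $x$ are vectors over the function field of $W$. They define a matroid, of rank $\rho$ say. The gradients at $x'$ have the same rank, because exchanging $x$ and $x'$ is an automorphism of $W$. The kernel of the differential of $W\to(\CC^*)^m$ is the direct sum of the kernels of the two Jacobian matrices. Hence
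$$\dim\cR_T=m+2n-2k-2(n-\rho)=m-2(k-\rho).$$

The variety $W$ dominates the analogous variety for any subtuple $(A_i)_{i\in J}$. Applying the formula to the subtuple shows that $J$ is independent if and only if the principal part of the subtuple has codimension zero. By Lemma~\ref{lem:free}, this means that $J$ is free.

The greedy algorithm finds $\rho$ with $k$ tests of freeness. Condition (a) is tested by matroid intersection \cite[Theorem~2.29]{JY}. If it holds, minimizing the submodular function $\dim L_I-|I|$ finds, for each $i\in J$, the smallest tight subset of $J$ containing $i$, if there is one \cite{GLS}. The minimal ones among these sets are the critical subsets of $J$. Lemma~\ref{lem:test} then decides (b).
\end{proof}

For the whole variety, Theorem~\ref{thm:cones} gives
\begin{equation}\label{eq:dim}
\dim\cR_2(\cA)=\max_\tau\dim\pi(\sigma_\tau).
\end{equation}
This maximum cannot be evaluated in polynomial time unless $\mathrm P=\mathrm{NP}$.

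\begin{thm}\label{thm:np}
Given $\cA$ and an integer $s\geq0$, deciding whether $\dim\cR_2(\cA)\geq s$ is NP-complete. This remains so when each $A_i$ has at most four elements, all in $\{0,1,2,3\}^n$.
\end{thm}

\begin{proof}
By \eqref{eq:dim}, a type is a certificate. A layer $Y$ is encoded by a basis of $M(Y)$ and the values of $u^d$ on that basis. These are roots of unity whose order is bounded by a subdeterminant of $D$, so their arguments have polynomial size. A chamber is encoded by its signs. Lattice computations verify the chain, linear programming verifies that $\sigma_\tau\neq\emptyset$, and $\dim\pi(\sigma_\tau)$ is the rank of a matrix. So the problem is in NP.

Deciding whether a binary linear code has minimum distance at most a given bound is NP-hard \cite{Var}. Let $v_1,\dots,v_N\in\{0,1\}^n$ be the columns of a generator matrix of rank $n$, and let $e_1,\dots,e_n$ be the unit vectors. Take the $n+N$ configurations
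$$\{0,2e_j\}\quad(1\leq j\leq n),\qquad\{0,2e_1,v_i,v_i+2e_1\}\quad(1\leq i\leq N).$$
Because of the binomials, every system has finitely many solutions, and any two have a ratio $u\in\{\pm1\}^n$. Fix $x$ and $u\neq1$. Each binomial is subject to one linear condition. The polynomial for $v_i$ is subject to one condition if $u^{v_i}=1$ and to two if $u^{v_i}=-1$. All these conditions can be met with nonzero coefficients. Letting $x$ vary, we obtain a set of systems of codimension $N+\#\{i:u^{v_i}=-1\}$. Hence $\codim\cR_2(\cA)$ is $N$ plus the minimum distance of the code.
\end{proof}

\section{Three or more solutions}

Each $W_Y$ is rational, so all components of $\cR_2(\cA)$ are unirational. We now show that no restriction of this kind survives for $r\geq3$. The construction adapts von Staudt's encoding of arithmetic by collinearities, which also underlies Mn\"ev's universality theorem \cite{Mnev}.

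Put $z_0=1$. A subvariety of $(\CC^*)^N$ with coordinates $z_1,\dots,z_N$ is \emph{elementary} if it is defined by equations of the forms $z_\alpha z_\beta=z_\gamma$ and $z_\alpha+z_\beta=z_\gamma$, with $0\leq\alpha,\beta,\gamma\leq N$.

\begin{lem}\label{lem:elementary}
Every subvariety of a torus defined over $\QQ$ is the image of an elementary variety under a coordinate projection. The latter can be constructed in polynomial time from the equations.
\end{lem}

\begin{proof}
Write each equation as an equality between two sums of terms with positive integer coefficients and nonnegative exponents. Each term can be built by multiplications and by additions of positive integers, and all intermediate values are nonzero. Add a new variable $y$ to both sides of every equation, and introduce a coordinate for each partial sum, starting from $y$. Equality of two coordinates is expressed by $z_\alpha z_0=z_\gamma$. Over any point of the given variety, all but finitely many values of $y$ make every partial sum nonzero.
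\end{proof}

\begin{thm}\label{thm:universal}
Let $r\geq3$, and let $V\subseteq(\CC^*)^N$ be elementary. One can construct in polynomial time a tuple $\cA$ with all $m_i\leq3$, and a closed embedding $(\CC^*)^{N+l}\to(\CC^*)^m$ given by Laurent monomials up to sign, that maps $V\times(\CC^*)^l$ onto $\cR_r(\cA)$. In particular, $\cT(\cR_r(\cA))$ is linearly isomorphic to $\cT(V)\times\RR^l$.
\end{thm}

\begin{proof}
Include among the equations of $V$ the trivial ones $z_\alpha z_0=z_\alpha$ and $z_0z_\alpha=z_\alpha$ for all $\alpha$. The unknowns of our system are $x$, three unknowns $p_\alpha,q_\alpha,s_\alpha$ for each $0\leq\alpha\leq N$, and one unknown $y$ for each addition. The supports, written as sets of monomials, are
\begin{enumerate}
\item $\{1,x^r\}$;
\item $\{p_\alpha,1,x\}$, $\{q_\alpha,x,x^2\}$ and $\{s_\alpha,1,x^2\}$ for each $\alpha$;
\item $\{y,p_\alpha,x^2\}$ for each equation $z_\alpha+z_\beta=z_\gamma$;
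\item $\{p_\alpha,q_\beta,s_\gamma\}$ for each equation $z_\alpha z_\beta=z_\gamma$;
\item $\{y,s_\beta,x\}$ and $\{y,q_0,s_\gamma\}$ for each equation $z_\alpha+z_\beta=z_\gamma$.
\end{enumerate}
Equation (1) reads $x^r=\xi$ with $\xi\neq0$. Equations (2) and (3) say that the other unknowns are nonzero constant multiples of
$$
\bar p_\alpha=1-P_\alpha x,\quad\bar q_\alpha=x-Q_\alpha x^2,\quad\bar s_\alpha=1-S_\alpha x^2,\quad\bar y=1-P_\alpha x-Bx^2,
$$
with one constant $B$ for each addition. The coefficients of (1)--(3) correspond, by an invertible signed monomial substitution, to the following nonzero parameters: $\xi$, the constants $P_\alpha,Q_\alpha,S_\alpha,B$, the constant multiples, and one scaling factor per equation.

Equations (1)--(3) have exactly $r$ solutions, with distinct values of $x$. After substitution, each equation in (4) and (5) is a polynomial in $x$ of degree at most $2<r$. So the system has $r$ solutions if and only if these polynomials vanish identically. Vanishing of the coefficients of $1$ and $x$ forces each of them to be a multiple of the corresponding expression
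\begin{align*}
\bar p_\alpha+P_\alpha\bar q_\beta-\bar s_\gamma&=(S_\gamma-P_\alpha Q_\beta)x^2,\\
\bar y-\bar s_\beta+P_\alpha x&=(S_\beta-B)x^2,\\
\bar y+P_\alpha\bar q_0-\bar s_\gamma&=(S_\gamma-B-P_\alpha Q_0)x^2.
\end{align*}
This determines the coefficients of (4) and (5) as signed monomials in the parameters, up to one scaling factor per equation. The remaining conditions are that the right sides vanish.

Put $z_\alpha=P_\alpha/P_0$. The conditions from the trivial multiplications say that $Q_\alpha=Q_0z_\alpha$ and $S_\alpha=P_0Q_0z_\alpha$. The second line says that $B=P_0Q_0z_\beta$. The other conditions then become $z_\gamma=z_\alpha z_\beta$ and $z_\gamma=z_\alpha+z_\beta$. Thus the systems with $r$ solutions are parameterized by $z\in V$ together with $P_0$, $Q_0$, $\xi$, the constant multiples and the scaling factors, which are arbitrary nonzero numbers. The parameterization is given by signed monomials and has a left inverse of the same kind, so it is a closed embedding. In particular, the set of systems with $r$ solutions is closed and equals $\cR_r(\cA)$.
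\end{proof}

\begin{cor}
Fix $r\geq3$. The tropicalization of every subvariety of a torus defined over $\QQ$ is a linear image of some $\cT(\cR_r(\cA))$. Deciding whether $\cR_r(\cA)$ is nonempty is polynomial time equivalent to deciding whether a system of integer polynomial equations has a complex solution.
\end{cor}

\begin{proof}
The first claim follows from Lemma~\ref{lem:elementary}, Theorem~\ref{thm:universal} and \eqref{eq:fund}. For the second, make a given system quadratic by adding variables, and write each variable as a sum of two nonzero ones. This reduces solvability over $\CC$ to nonemptiness of a subvariety of a torus, and hence of some $\cR_r(\cA)$. Conversely, the existence of nonzero coefficients and of $r$ distinct solutions in $T$ is expressed by a system of polynomial size.
\end{proof}

\section{Open problems}

\begin{description}
\item[The degree of the projection] Find a formula for the number $\delta$ in Theorem~\ref{thm:cones} outside the range of Corollary~\ref{cor:two}. It can exceed two even on the principal part. For $A_1=A_2=\{0,1,3\}$, two common roots force a third, and $\delta=6$.
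\item[Dimension of a given part] The hardness in Theorem~\ref{thm:np} comes from the choice of the layer. Can $\dim\cR_Y$ be computed in deterministic polynomial time when $Y$ is part of the input? Theorem~\ref{thm:matroid} treats $Y=T$.
\item[Special supports] The proof of Theorem~\ref{thm:universal} uses many variables and very sparse polynomials. Describe $\cT(\cR_3(\cA))$ for $n=1$, or for dense supports.
\end{description}

\end{document}
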